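# Critical slowing down beyond the edge spin: space-time scaling in the quenched Ising chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** After a sudden quench to a distance $h_n$ from the critical field, the magnetization near the end of an Ising chain was conjectured to scale with $h_nt$. This law had been derived only for the edge spin and a polarized initial state. For the nearest-neighbor chain, we prove it at every site, in both phases, and for a class of ordered initial states that includes interacting ones. A single scaling function covers all these cases. For quenches of the field, we also obtain the exact stationary profile and a space-time scaling limit at distances of order $|h_n|^{-1/2}$. In this limit the profile contains a hyperbolic sine in the ordered phase and a sine in the disordered phase.

---

A sudden quench can reveal a quantum critical point (QCP) without preparing critical ground states. In the bulk of the transverse-field Ising chain (TFIC), the order parameter decays exponentially after the quench [1]. Near an open end, it can instead settle on a quasi-stationary (q.s.) plateau $C_r^{qs}$. Iglói and Rieger found the plateau exactly for the edge site $r=1$, and studied $r>1$ numerically and semiclassically [2]. The plateau is supported by the edge zero mode [3], whose single-particle return amplitude was recently analyzed further [4].

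Dağ, Wang, Uhrich, Na and Halimeh discovered that the approach to the plateau slows down near the QCP [5]. Let $C_r(t,h)$ be the magnetization at site $r$ after a quench from $h_i$ to $h=1-h_n$. They proposed that, for $h_n\to0$ and $t\gg1$,

$$\delta C_r\equiv C_r(t,h)-C_r(t,1)\simeq C_r^{qs}(|h_n|)\,f_{h_i}(h_nt).\tag{1}$$

They derived this for $r=1$ and $h_i=0$, with

$$f(\tau)=\frac12+\frac12\int_0^\tau\frac{J_1(2z)}{z}\,dz,\tag{2}$$

which they wrote in hypergeometric form. Their evidence for other sites and initial states was numerical and confined to the ordered phase. It suggested that the scaling function depends on $h_i$.

In this Letter we establish the scaling law for all sites and both phases, with explicit amplitudes and error bounds. The scaling function is always Eq. (2), even for non-Gaussian initial states. We then let the probe site move away from the edge as $h_n\to0$, and find a regime in which the symmetry between the two phases implied by Eq. (1) fails. All proofs are in the Supplementary Material.

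***Model and initial states.***—The evolution is generated by the half-infinite TFIC,

$$H=-\sum_{j\ge1}\sigma^z_j\sigma^z_{j+1}-h\sum_{j\ge1}\sigma^x_j,\tag{3}$$

and $C_r=\langle\sigma^z_r(t)\rangle$. We use the Majorana operators

$$\gamma_{2j-1}=a_j=\Big(\prod_{l<j}\sigma^x_l\Big)\sigma^z_j,\qquad \gamma_{2j}=b_j=\Big(\prod_{l<j}\sigma^x_l\Big)\sigma^y_j,$$

and the initial covariance $\Gamma(\gamma_p,\gamma_q)=\frac i2\langle[\gamma_p,\gamma_q]\rangle$.

In an ordered state, odd products $O$ of Majorana operators have nonzero averages. We record them with a formal operator $\gamma_0$, setting $\langle\gamma_0O\rangle=\langle O\rangle$. Cumulants are defined as usual: a moment is the signed sum, over partitions into even blocks, of products of cumulants. "Rapidly" will mean faster than any power.

We call an initial state *admissible* if it has two properties.

- **(A1)** Each cumulant of fixed order, with or without $\gamma_0$, decays rapidly in the diameter of its index set.
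- **(A2)** $\Gamma(\gamma_p,\gamma_q)$ is invariant under lattice translations up to terms that decay rapidly in $p+q$, and the bulk part of $\Gamma(a_j,a_l)+\Gamma(b_j,b_l)$ vanishes.

The last condition holds whenever the bulk is reflection symmetric. The class contains the ordered ground states of Eq. (3). It also contains states prepared by finite-time interacting ramps, and interacting ferromagnetic ground states connected to the classical one by a gapped symmetric path (Sec. S5).

Only two features of the initial state will matter:

$$M=\sum_j\langle a_j\rangle,\qquad w(k)=\mathrm{Re}\Big[(e^{-ik}-h)\sum_dW_de^{ikd}\Big]=\sum_dw_de^{ikd},$$

where $W_d=\lim_{j\to\infty}\Gamma(b_j,a_{j+d})$. From $w$ we form

$$D_n=\det(w_{j-l}-w_{j+l})_{j,l=1}^n,\qquad D_0=1.$$

The ground state at $0\le h_i<1$ is Gaussian [6], with $\langle a_j\rangle=\sqrt{1-h_i^2}\,h_i^{j-1}$ and $\langle b_j\rangle=0$. For it,

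$$M=\sqrt{\frac{1+h_i}{1-h_i}},\qquad w(k)=\frac{1+hh_i-(h+h_i)\cos k}{|1-h_ie^{ik}|}.\tag{4}$$

We write $\lambda=(h+h_i)/2$ and $\cosh\kappa=(1+hh_i)/(h+h_i)$.

***Quasi-stationary profile.***—We first determine the plateau at every site.

**Theorem 1.** *For the ground state at $0\le h_i<1$, and for $0<h<1$,*

$$C^{qs}_r=\lim_{t\to\infty}C_r=\frac{(1-h^2)\sqrt{1-h_i^2}}{1-hh_i}\,D_{r-1}.\tag{5}$$

*For $h_i=0$ this is*

$$C_r^{qs}=\sqrt{1-h^2}\left[\Big(\tfrac{1+\sqrt{1-h^2}}2\Big)^r-\Big(\tfrac{1-\sqrt{1-h^2}}2\Big)^r\right].\tag{6}$$

*For any $h_i$, as $r\to\infty$,*

$$C_r^{qs}\sim\frac{(1-h_i^2)^{1/8}\sqrt{(1-h^2)(1-h_ie^{-\kappa})}}{1-hh_i}\left(\frac{1+hh_i+\sqrt{(1-h^2)(1-h_i^2)}}2\right)^r.\tag{7}$$

At $r=1$, Eq. (5) is the result of Ref. [2]. The decay length in Eq. (7) equals the stationary bulk correlation length [1,7], as observed numerically in Ref. [2]. Equation (6) is a boundary counterpart of the bulk two-point function of Sengupta, Powell and Sachdev [7], which involves the same $\kappa$. For $h=h_i$, Eq. (7) reduces to the equilibrium value $(1-h^2)^{1/8}$.

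***Prethermal regime at every site.***—Define

$$\varepsilon=|h_n|+1/t,\qquad A_r=2h_nMD_{r-1}.$$

**Theorem 2.** *For every admissible state and every fixed $r$, as $\varepsilon\to0$ with either sign of $h_n$,*

$$C_r(t,h)=A_r\,f(h_nt)+O(\varepsilon^{3/2}).\tag{8}$$

When $MD_{r-1}\neq0$ at $h=1$, the error is small compared with $A_r$ for $t\gg|h_n|^{-2/3}$, that is, throughout the prethermal and q.s. regimes. The exponent $3/2$ is optimal, because $C_1(t,1)=J_1(4t)/2t$ for $h_i=0$ [5].

For quenches of the field, the estimate is uniform in $r$. It also reaches earlier times once the critical curve is subtracted.

**Theorem 3.** *Take the ground state at $0\le h_i<1$, put $\lambda_c=(1+h_i)/2$, and fix $\Lambda>0$. There are constants $K$ and $\varepsilon_0$ such that, for $\varepsilon\le\varepsilon_0$ and all $r\le\Lambda\varepsilon^{-1/2}$,*

$$|C_r-A_rf(h_nt)|\le Kr\lambda_c^r\,\varepsilon^{3/2},\tag{9}$$

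$$|\delta C_r-A_rf(h_nt)|\le Kr\lambda_c^r\,|h_n|\,\varepsilon^{1/2}.\tag{10}$$

At $h=1$ the symbol (4) is nonnegative, so $D_{r-1}>0$. For fixed $r$, Eqs. (5) and (10) therefore give

$$\delta C_r=\mathrm{sgn}(h_n)\,C_r^{qs}(|h_n|)\big[f(h_nt)+O(\varepsilon^{1/2})\big].$$

This proves Eq. (1), with the sign that the edge-spin derivation in Ref. [5] also contains.

It shows that $f_{h_i}=f$ for every $h_i$, contrary to the numerical report in Ref. [5]. The edge plateau quoted in the arXiv supplement of that work differs from Eq. (5) by the factor $M$ as $h\to1$. This may explain the discrepancy.

***Space-time scaling near the QCP.***—Theorem 3 reaches distances that diverge at the transition.

**Corollary.** *For the ground state at $0\le h_i<1$, let $h_n\to0$ with*

$$h_nt\to\tau\ne0,\qquad r\sqrt{2|h_n|\frac{1-h_i}{1+h_i}}\to y>0,$$

*where $\tau$ and $y$ are finite. Then*

$$\frac{C_r(t,h)}{2h_nr\lambda_c^{r-1}}\longrightarrow(1+h_i)^{5/8}(1-h_i)^{1/8}\,f(\tau)\times\begin{cases}\sinh y/y,&h_n>0,\\ \sin y/y,&h_n<0.\end{cases}\tag{11}$$

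Space and time separate in this limit. The length that accompanies the time $|h_n|^{-1}$ is $|h_n|^{-1/2}$, much shorter than the equilibrium correlation length $|h_n|^{-1}$.

In the ordered phase, Eq. (1) remains valid at these distances. In the disordered phase it would predict $\sinh y$, whereas the true profile has nodes at $y=\pi,2\pi,\dots$. On this side the amplitude is the analytic continuation of the plateau through $h=1$, rather than its mirror image.

***Origin of the factorization.***—The magnetization at site $r$ is a string of $2r-1$ fermions, and it is usually evaluated as a numerical Pfaffian [2,3]. We use the fact that the anticommutator of the initial covariance with the single-particle generator is a conserved operator plus a term localized at the edge. A Bezoutian, the classical tool for such matrix equations [8], recovers the covariance from this anticommutator. The conserved part produces $D_{r-1}$, and the edge part is a small correction.

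For $h_i=0$ the edge part has rank one. Every $C_r$ is then an exact polynomial in $C_1$ and its time derivatives. For example, at all times,

$$C_2=C_1+\frac{C_1\dot C_1^2+(1-C_1^2)\ddot C_1}{8h^2}.\tag{12}$$

***Conclusion and outlook.***—In the integrable TFIC, the probe site and the initial state affect the critically prethermal regime only through an explicit amplitude. Our proofs allow interactions in the initial state, but not in the evolving Hamiltonian. The interacting evolution considered in Ref. [5] is therefore outside their scope. We also leave open the finite-time behavior at $r\gg\varepsilon^{-1/2}$, and the extension of Eq. (11) to non-Gaussian states.

## References

[1] P. Calabrese, F. H. L. Essler and M. Fagotti, J. Stat. Mech. (2012) P07016 and P07022.

[2] F. Iglói and H. Rieger, Phys. Rev. Lett. **106**, 035701 (2011); H. Rieger and F. Iglói, Phys. Rev. B **84**, 165117 (2011).

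[3] C. B. Dağ, P. Uhrich, Y. Wang, I. P. McCulloch and J. C. Halimeh, arXiv:2110.02995.

[4] Y. Hang, S. Haas and R. Jha, arXiv:2606.19437.

[5] C. B. Dağ, Y. Wang, P. Uhrich, X. Na and J. C. Halimeh, arXiv:2105.05986; Phys. Rev. B **107**, L121113 (2023).

[6] E. Lieb, T. Schultz and D. Mattis, Ann. Phys. **16**, 407 (1961); P. Pfeuty, Ann. Phys. **57**, 79 (1970).

[7] K. Sengupta, S. Powell and S. Sachdev, Phys. Rev. A **69**, 053616 (2004).

[8] G. Heinig and K. Rost, *Algebraic Methods for Toeplitz-like Matrices and Operators* (Birkhäuser, 1984).

[9] E. L. Basor and T. Ehrhardt, arXiv:0804.3073, Proposition 3.3 and Theorem 4.3.

[10] M. Gluza, C. Krumnow, M. Friesdorf, C. Gogolin and J. Eisert, arXiv:1601.00671; C. Murthy and M. Srednicki, arXiv:1809.03681.

[11] E. M. Stein, *Harmonic Analysis* (Princeton, 1993), Chap. VIII.

[12] B. Nachtergaele, R. Sims and A. Young, arXiv:1705.08553.

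[13] S. Bachmann, S. Michalakis, B. Nachtergaele and R. Sims, arXiv:1102.0842.

---

# Supplementary Material

The letter $K$ denotes constants that may change from line to line.

## S1. Expressing the covariance through a Bezoutian

Regard linear combinations of the $\gamma_p$, $p\ge1$, as vectors in $\ell^2$, with the bilinear form $(\gamma_p,\gamma_q)=\delta_{pq}$. The Heisenberg evolution is $e^{2t\mathcal L}$, where $\mathcal L$ is antisymmetric:

$$\mathcal La_j=b_{j-1}-hb_j,\qquad\mathcal Lb_j=ha_j-a_{j+1},\qquad b_0=0.$$

We identify a polynomial $F(s)$ with the vector $F(\mathcal L)a_1$. Put $x=(s^2+1+h^2)/h$, and let $X$ be the corresponding operator. Define Chebyshev polynomials by $U_j(2\cos k)=\sin[(j+1)k]/\sin k$ and $T_d(2\cos k)=2\cos dk$. The recursion above gives

$$a_j=U_{j-1}(x)-\frac{U_{j-2}(x)}h,\qquad b_j=-\frac shU_{j-1}(x),\qquad U_j(x)=\sum_{l=1}^{j+1}h^{l-j-1}a_l.\tag{S1}$$

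Let $\pi_p$ be the polynomial representing $\gamma_p$. Then $\pi_{2j-1}(0)=h^{j-1}$ and $\pi_{2j}(0)=0$.

We have $T_d(X)a_j=a_{j+d}+a_{j-d}$, and likewise for $b_j$. Here the first two formulas in (S1) are extended to nonpositive indices:

$$b_{-j}=-b_j,\qquad a_{-j}=h^{-1}a_{j+1}+(1-h^2)\sum_{l=1}^jh^{l-j-2}a_l.$$

This yields the following property.

**(T)** On each of the $a$ and $b$ sectors, $T_d(X)$ differs from the Toeplitz matrix with symbol $2\cos dk$ only in entries with $j+l\le d+1$. The differences are at most $K\max(1,|h|^{-d})$.

We regard an even function $u(k)$ as a function of $x=2\cos k$. On the $b$ sector, $u(X)$ has entries $u_{j-l}-u_{j+l}$.

Let $v_t(F)=\langle e^{2t\mathcal L}F\rangle$. For any bilinear form $R$, write $R_t(F,G)=R(e^{2t\mathcal L}F,e^{2t\mathcal L}G)$. Since $\sigma_r^z=i^{r-1}\gamma_1\cdots\gamma_{2r-1}$, Wick's theorem gives, for Gaussian states,

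$$C_r=\mathrm{Pf}(v_t,\Gamma_t)\equiv\mathrm{Pf}\begin{pmatrix}0&v_t^T\\-v_t&\Gamma_t\end{pmatrix}.\tag{S2}$$

The entries are taken on $\gamma_1,\dots,\gamma_{2r-1}$. A change of this basis multiplies the Pfaffian by its determinant.

Define the symmetric form

$$S(F,G)=\Gamma(\mathcal LF,G)-\Gamma(F,\mathcal LG).$$

With $B_{jl}=\delta_{l,j+1}-h\delta_{jl}$ and $\mathsf W_{jl}=\Gamma(b_j,a_l)$, its blocks are

$$S_{bb}=B\mathsf W^T+\mathsf WB^T,\qquad S_{aa}=B^T\mathsf W+\mathsf W^TB,\qquad S_{ab}=B^T\Gamma_{bb}+\Gamma_{aa}B^T.$$

By (A1) and (A2),

$$S=(\text{Toeplitz with symbol }2w\text{ on each sector})+(\text{entries decaying rapidly in }p+q).\tag{S3}$$

For the ground state, $\Gamma_{aa}=\Gamma_{bb}=0$ and $\mathsf W=(B_iB_i^T)^{-1/2}B_i$, where $B_i$ is $B$ at $h=h_i$ [6]. Thus $\mathsf W=(g_{j-l}-g_{j+l})B_i$ with $g(k)=|1-h_ie^{ik}|^{-1}$. The coefficients $g_d$ decay like $h_i^{|d|}$. This verifies (A1), (A2) and Eq. (4).

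For polynomials $F$ and $G$, introduce the Bezoutian

$$\Phi(s,s')=\frac{F(s)G(s')-G(s)F(s')}{s-s'}=\sum_{j,l}\Phi_{jl}s^js'^l,$$

and write $R[\Phi]=\sum_{j,l}\Phi_{jl}R(s^j,s^l)$.

**Lemma 1.** *Suppose $S=2u(X)+R$. Then*

$$\Gamma_t(F,G)=\Gamma^u(F,G)+\tfrac12R_t[\Phi].\tag{S4}$$

*The form $\Gamma^u$ is independent of time and vanishes between polynomials of equal parity. For polynomials $P,Q$ in $x$,*

$$\Gamma^u\big(-\tfrac shQ,P\big)=-\tfrac1h\,(Q,u(X)P).\tag{S5}$$

*With $\mathrm{ev}(F)=F(0)$, one has $\mathrm{Pf}(\mathrm{ev},\Gamma^u)=\det(u_{j-l}-u_{j+l})_{j,l=1}^{r-1}$.*

*Proof.* By the definition of $S$,

$$S_t[\Phi]=\Gamma_t[(s-s')\Phi]=2\Gamma_t(F,G).$$

Because $\mathcal L$ is antisymmetric and commutes with $u(X)$, the term $2u(X)$ contributes $(a_1,u(X)\Phi(-\mathcal L,\mathcal L)a_1)$ to $\Gamma_t$. Now $\Phi(-s,s)$ vanishes for equal parities, and equals $-PQ/h$ in the case (S5).

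For the last claim, replace $a_{j+1}$ by

$$c_j=a_{j+1}-ha_j=(s^2/h)U_{j-1}.$$

This change of basis has determinant one. In the new basis, $\mathrm{ev}$ is nonzero only on $a_1$. Moreover, (S5) gives $\Gamma^u(b_j,c_l)=(b_j,u(X)b_l)$. ∎

For $h_i=0$, we have $\mathsf W_{jl}=\delta_{l,j+1}$, and hence $S=2-hX-a_1\otimes a_1$. In this case

$$R_t[\Phi]=-\Phi(\tfrac12\partial_{t_1},\tfrac12\partial_{t_2})\,C_1(t_1)C_1(t_2)\big|_{t_1=t_2=t},\qquad v_t(F)=F(\tfrac12\partial_t)C_1.$$

So every $C_r$ is a differential polynomial in $C_1$. In particular,

$$\Gamma_t(a_1,b_1)=\frac{1-C_1^2}{2h},\qquad\Gamma_t(a_1,c_1)=\frac{C_1\dot C_1}{2h},\qquad\Gamma_t(b_1,c_1)=1-\frac{\dot C_1^2}{8h^2}.$$

Inserting these in (S2) gives Eq. (12).

## S2. Deriving the quasi-stationary profile

Let $d\nu=\frac2\pi\sin^2k\,dk$ on $[0,\pi]$. Let $\hat P_n(x)$ be the monic orthogonal polynomials for $g\,d\nu$, with squared norms $N_n$. Write $\alpha(z)=(1-h_iz)^{1/2}=\sum_j\alpha_jz^j$. The next lemma uses the Bernstein–Szegő construction.

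**Lemma 2.** *We have*

$$\hat P_n=\sum_{j\le n}\alpha_jU_{n-j}+\sum_{l<n}e_{nl}U_l,\qquad\Big(\sum_l|e_{nl}|^2\Big)^{1/2}=O(h_i^n).$$

*Furthermore, $N_n=1+O(h_i^n)$ and $\prod_{n\ge0}N_n=(1-h_i^2)^{1/8}$.*

*Proof.* Set $\Psi_n=\mathrm{Im}[e^{i(n+1)k}\alpha(e^{-ik})]/\sin k$. Since $g=|\alpha(e^{ik})|^{-2}$,

$$\int\Psi_nU_l\,g\,d\nu=\frac2\pi\int_0^\pi\mathrm{Im}\Big[\frac{e^{i(n+1)k}}{\alpha(e^{ik})}\Big]\sin[(l+1)k]\,dk=\delta_{ln}\qquad(l\le n).$$

The monic polynomial $\sum_{j\le n}\alpha_jU_{n-j}$ differs from $\Psi_n$ by $O(h_i^n)$ in $L^2(\nu)$. Its projection onto lower degrees is therefore $O(h_i^n)$. This proves the first two claims.

The product $\prod_{j<n}N_j$ equals $\det(g_{j-l}-g_{j+l})_{j,l=1}^n$. For a smooth even symbol $g=\exp\sum_j\chi_je^{ijk}$, this determinant is asymptotic to [9]

$$\exp\Big(n\chi_0+\tfrac12\sum_{j\ge1}j\chi_j^2-\sum_{j\ge1}\chi_{2j}\Big).$$

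Here $\chi_0=0$ and $\chi_j=h_i^j/2j$, which gives the stated product. ∎

Equation (4) reads $w=\lambda(2\cosh\kappa-x)g$. The characteristic polynomial of the truncated Jacobi matrix of $g\,d\nu$ is $\hat P_n$. Hence

$$D_n=\lambda^n\,\hat P_n(2\cosh\kappa)\prod_{j<n}N_j.\tag{S6}$$

*Proof of Theorem 1.* For $0<h<1$, the spectrum of $\mathcal L$ is absolutely continuous, apart from the zero mode $\sum_jh^{j-1}a_j$. Polynomials divisible by $s$ are orthogonal to this mode, so their evolution tends weakly to zero. It follows that $v_t(b_j)\to0$ and $v_t(c_j)\to0$, while

$$v_t(a_1)\to(1-h^2)\sum_jh^{j-1}\langle a_j\rangle=\frac{(1-h^2)\sqrt{1-h_i^2}}{1-hh_i}.$$

Extend $w$ arbitrarily to the isolated eigenvalue of $X$. By (T), (S3) and uniform polynomial approximation on the spectrum, $R=S-2w(X)$ is compact. If $F$ and $G$ are divisible by $s$, then $\Phi$ is divisible by $ss'$, and so $R_t[\Phi]\to0$. Lemma 1 now gives Eq. (5).

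For $h_i=0$, we have $D_1=1$ and $D_n=D_{n-1}-\frac{h^2}4D_{n-2}$. This recursion gives Eq. (6).

Finally, Lemma 2 gives

$$\hat P_{r-1}(2\cosh\kappa)\sim\frac{e^{r\kappa}\,\alpha(e^{-\kappa})}{2\sinh\kappa}.$$

Since $2\lambda\sinh\kappa=\sqrt{(1-h^2)(1-h_i^2)}$, Eq. (7) follows from (S6). ∎

## S3. One- and two-point functions near the QCP

In this section the state is admissible, $\varepsilon$ is small, and $r\le\Lambda\varepsilon^{-1/2}$. We put $L=\lfloor\varepsilon^{-1/2}\rfloor$. The field $h$ is either real, or complex with $|h_n|t\le2$. For complex $h$, the symbol $w$ is continued as an affine function of $h$. In both cases $\|e^{2t\mathcal L}\|\le e^4$.

For ground states, set $\tilde w=w$. For other states, let $\tilde w$ be the Fourier series of $w$ truncated at $|d|\le L$. By (T) and (S3),

$$S=2\tilde w(X)+R+R'.$$

Here $R$ is supported on $p,q\le L$, and its entries decay rapidly in $p+q$, uniformly in $h$ and $t$. The norm $\|R'\|$ is smaller than any power of $\varepsilon$.

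**Lemma 3.** *There are complex measures $\rho^{\rm in}$ and $\rho^{\rm out}$, depending on $h$ and $t$, such that for every polynomial $F$,*

$$(a_1,e^{2t\mathcal L}F)=\int F\,d\rho^{\rm in}+\int F\,d\rho^{\rm out}.$$

*The measure $\rho^{\rm in}$ is supported in $|s|\le|h_n|$. It has total variation $O(|h_n|)$ and total mass $(1-h^2)f(h_nt)+O(|h_n|^3)$. The measure $\rho^{\rm out}$ is supported on the rays $s=\pm i(1+h)-\zeta$, $\zeta\ge0$, where*

$$|d\rho^{\rm out}|\le K\sqrt{\zeta(1+\zeta)}\,e^{-2t\zeta}\,d\zeta.$$

**Lemma 4.** *For $F,G\in\{U_j,\ (s/h)U_j:\ j<r\}$,*

$$v_t(F)=2h_nMf(h_nt)F(0)+O(r\varepsilon^{3/2}),\qquad\Gamma_t(F,G)=\Gamma^{\tilde w}(F,G)+O(\varepsilon).$$

*Proof of Lemma 3.* The resolvent $m(s)=(a_1,(s-\mathcal L)^{-1}a_1)$ satisfies $m=[s+h^2/(s+m)]^{-1}$. Its solution, also obtained in Ref. [5], is

$$m(s)=\frac{1-h^2-s^2+\sqrt{s^2+h_n^2}\;\beta(s)}{2s},\qquad\beta(s)=\sqrt{s^2+(1+h)^2}.$$

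The quantity to be computed is $\frac1{2\pi i}\oint Fe^{2ts}m\,ds$ over a large circle. Push the left part of the contour to $\mathrm{Re}\,s=-\infty$, and continue $m$ from the right.

Cut $\beta$ along the two rays. Cut the other square root along a semicircle $|s|=|h_n|$ joining $\pm ih_n$, choosing the left semicircle when $h$ is real. Now collapse the contour. The rays give $\rho^{\rm out}$, with the stated bound.

The semicircle and the pole at $s=0$ give $\rho^{\rm in}$. The density on the semicircle is bounded, and the residue is $O(|h_n|)$. Replacing $\beta(s)$ by $\beta(0)=1+h$ changes the total mass by $O(|h_n|^3)$. Expansion in powers of $1/s$ gives

$$\frac1{2\pi i}\oint e^{2ts}\sqrt{s^2+h_n^2}\,\frac{ds}s=h_n\,[2f(h_nt)-1].$$

Multiplying by $(1+h)/2$ and adding $(1-h^2)/2$ gives the stated mass. ∎

*Proof of Lemma 4.* Let $\Omega_\zeta$ be the convex set of points within distance $\zeta+2\varepsilon$ of the segment $[-2i,2i]$. For $s\in\Omega_\zeta$, we can write $x=2\cos\theta$ with $|\mathrm{Im}\,\theta|\le K\sqrt{\zeta+\varepsilon}$. Also,

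$$|U_j(x)|\le(j+1)e^{j|\mathrm{Im}\,\theta|},\qquad|U_j'(x)|\le(j+1)^3e^{j|\mathrm{Im}\,\theta|}.$$

Let $F$ be $U_j$, $(s/h)U_j$ or $\pi_j$, with $j\le KL$. Since $L\le\sqrt t$, on $\Omega_\zeta$ we have

$$|F|\le K(j+1)e^{K\sqrt{t\zeta}},\qquad|dF/ds|\le K(j+1)^3e^{K\sqrt{t\zeta}}.\tag{S7}$$

On the disk $|s|\le|h_n|$, we have $|dx/ds|\le K|h_n|$, which improves the second bound to $K(j+1)$. Lemma 3 also implies

$$\int e^{K\sqrt{t\zeta}}\,|d\rho^{\rm out}|=O(t^{-3/2}).\tag{S8}$$

*One-point function.* Put $\phi(s)=\sum_{p\le L}\langle\gamma_p\rangle\pi_p(-s)$. Up to an error smaller than any power of $\varepsilon$,

$$v_t(F)=\int\phi F\,d\rho^{\rm in}+\int\phi F\,d\rho^{\rm out}.$$

By (A1), $\phi$ obeys the bounds above with $j=0$, and $\phi(0)=M+O(\varepsilon)$. The outer integral is $O(rt^{-3/2})$. In the inner integral, replacing $\phi F$ by its value at $s=0$ costs $O(rh_n^2)$. The mass of $\rho^{\rm in}$ then gives the first claim.

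*Two-point function.* With $\rho=\rho^{\rm in}+\rho^{\rm out}$,

$$R_t[\Phi]=\iint\Phi(s,s')\sum_{p,q}R_{pq}\,\pi_p(-s)\pi_q(-s')\,d\rho(s)\,d\rho(s').$$

The sum is at most $Ke^{K\sqrt{t\zeta}+K\sqrt{t\zeta'}}$, where $\zeta=0$ for an inner point. Write

$$\Phi=G(s')\frac{F(s)-F(s')}{s-s'}-F(s')\frac{G(s)-G(s')}{s-s'}.$$

We bound the difference quotients by derivatives, except when one point is inner and the other outer. In that case we use $|s-s'|\ge1$. Equations (S7) and (S8) give:

| Points | Bound on $\Phi$, apart from exponential factors | Contribution |
|---|---|---|
| inner, inner | $Kr^2$ | $O(r^2h_n^2)$ |
| inner, outer | $Kr^2$ | $O(r^2\lvert h_n\rvert t^{-3/2})$ |
| outer, outer | $Kr^4$ | $O(r^4t^{-3})$ |

Each contribution is $O(\varepsilon)$, because $r^2\le\Lambda^2/\varepsilon$.

For $R'$, apply Cauchy's formula in both variables on the boundary of $\Omega_0$. Since $\|\mathcal L-\mathcal L|_{h=1}\|=|h_n|$, the resolvent has norm at most $1/\varepsilon$ there. Thus $|R'_t[\Phi]|\le K\|R'\|r^4\varepsilon^{-2}$, which is negligible. Lemma 1 completes the proof. ∎

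## S4. Deriving the critical response for growing $r$

*Proof of Theorem 3.* We first prove Eq. (9) for all real and complex $h$ allowed in Sec. S3.

*Choice of basis.* Let $n=r-1$ and $P_j=\hat P_j/\sqrt{N_j}$. We use the basis

$$a'_j=P_j\quad(0\le j\le n),\qquad b'_j=-\frac s{h\lambda}P_j\quad(0\le j<n).$$

The original Pfaffian equals the Pfaffian in this basis times $\pm\lambda^n\sqrt{N_n}\prod_{j<n}N_j$. This factor is $O(\lambda_c^r)$.

By Lemma 2, the coefficients of $P_j$ in the basis $U_l$ have bounded $\ell^1$ norm. Hence Lemma 4 also holds in the new basis.

We can write $w=(\mu-\lambda s^2/h)g$, with $\mu=(h-h_i)(1-h^2)/2h$. Equation (S5) gives

$$\Gamma^w(b'_j,a'_l)=-\delta_{jl}-\frac\mu{h\lambda}\,(P_j,g(X)P_l).$$

By (T), $g(X)$ is uniformly bounded. By (S1), $\|P_j\|_{\ell^2}^2\le Kr$. The last term is therefore $O(|h_n|r)=O(1/r)$.

Consequently, both $\Gamma^w$ and $\Gamma_t$ have the form $J+Y$. Here $J$ pairs $a'_j$ with $b'_j$ for $j<n$, and every entry of $Y$ is at most $K/r$ in modulus.

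*Stability of the Pfaffian.* For any such complex antisymmetric $Y$, expand $\mathrm{Pf}(v,J+Y)$ over the sets of $k$ pairs that are not contracted by $J$. Expand each remaining minor along $v$, and use Hadamard's inequality. This gives

$$|\mathrm{Pf}(v,J+Y)|\le\|v\|_\infty\sum_{k}\binom nk(2k+1)(2k)^{k/2}\Big(\frac Kr\Big)^k\le K'\|v\|_\infty,\tag{S9}$$

with $K'$ independent of $r$.

Put $v_*=2h_nMf(h_nt)\,\mathrm{ev}$, so that $\|v_*\|_\infty\le Kr|h_n|$. By linearity in $v$, (S9) and Lemma 4, replacing $v_t$ by $v_*$ costs $O(r\varepsilon^{3/2})$.

Next, (S9) bounds the polynomial

$$z\mapsto\mathrm{Pf}\big(v_*,\Gamma^w+z(\Gamma_t-\Gamma^w)\big)$$

by $Kr|h_n|$ on the disk $|z|\le2/(r\varepsilon)$. By the Schwarz lemma, its values at $z=1$ and $z=0$ differ by $O(r^2|h_n|\varepsilon)=O(r\varepsilon^{3/2})$.

In the original basis, Lemma 1 gives $\mathrm{Pf}(v_*,\Gamma^w)=A_rf(h_nt)$. This proves Eq. (9).

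*Subtracting the critical curve.* The function $\mathcal E(h)=C_r(t,h)-A_rf(h_nt)$ is analytic in $h$, and

$$\delta C_r-A_rf(h_nt)=\mathcal E(h)-\mathcal E(1).$$

If $|h_n|t\ge1$, then $\varepsilon\le2|h_n|$, and Eq. (10) follows from Eq. (9).

If $|h_n|t<1$, apply Eq. (9), with $2\Lambda$ in place of $\Lambda$, on the complex disk $|h-1|\le2/t$. There $|\mathcal E|\le Kr\lambda_c^rt^{-3/2}$. The Schwarz lemma gives

$$|\mathcal E(h)-\mathcal E(1)|\le Kr\lambda_c^r|h_n|t^{-1/2},$$

which implies Eq. (10). ∎

*Proof of the Corollary.* We have $\kappa^2=2h_n\frac{1-h_i}{1+h_i}+O(h_n^2)$, so $\kappa$ is imaginary in the disordered phase. For bounded $r|\kappa|$ and $j<r$,

$$U_{r-1-j}(2\cosh\kappa)=\frac{\sinh r\kappa}\kappa+O(j+1).$$

Lemma 2 and (S6) then give

$$D_{r-1}=\lambda^{r-1}\Big[(1-h_i^2)^{1/8}\sqrt{1-h_i}\;\frac{\sinh r\kappa}\kappa+O(1)\Big].$$

Also $(\lambda/\lambda_c)^r\to1$. After division by $2h_nr\lambda_c^{r-1}$, the error in Eq. (9) is $O(|h_n|^{1/2})$. Inserting $M$ from Eq. (4) yields Eq. (11). ∎

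## S5. Critical response for non-Gaussian initial states

Higher cumulants decay under dispersive free-fermion evolution [10]. Here we need a bound that is uniform near the QCP and small compared with the signal, which is itself of order $|h_n|$.

**Lemma 5.** *Let $h$ be real, $\varepsilon$ small and $l$ fixed. Put $\psi(p)=(\gamma_p,e^{2t\mathcal L}\gamma_l)$. Then*

$$|\psi(p)|\le K\varepsilon p^2,\qquad\|\psi\|_\infty\le K\varepsilon^{1/4}.$$

*Proof.* For $p\le L$, the first bound follows from Lemma 3, (S7) and (S8). For $p>L$, it follows from $|\psi(p)|\le1$.

For the second bound, let $E=|e^{ik}-h|$. The spectral measure of $a_1$ has an atom $\max(1-h^2,0)$ at $s=0$. It has density $h^2\sin^2k/(\pi E^2)$ in $k\in[0,\pi]$ at each of $s=\pm iE$. The atom contributes $O(|h_n|)$ to $\psi(p)$.

By (S1), the rest is a sum of at most four integrals

$$\int_0^\pi\mathcal A(k)\,e^{\pm ijk\pm2itE}\,dk,\qquad j=\lceil p/2\rceil.$$

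The amplitude $\mathcal A$ is a constant multiple of

$$\pi_l(\pm iE)\,\frac{\sin k}E\qquad\text{or}\qquad\pi_l(\pm iE)\,\frac{(h-e^{\pm ik})\sin k}{E^2}.$$

In either case, $|\mathcal A|\le K$ and $|\mathcal A'|\le K/k$. The range $k\le\varepsilon^{1/4}$ thus contributes $O(\varepsilon^{1/4})$. On the remaining range,

$$|E''|=\frac{h\,|\cos k-h|\,|1-h\cos k|}{E^3}\ge\frac kK.$$

Van der Corput's lemma [11] bounds an integral with phase $\varphi$ by $K(\min|\varphi''|)^{-1/2}(\sup|\mathcal A|+\int|\mathcal A'|)$. Since $t\ge1/\varepsilon$, this is $O(\varepsilon^{3/8}|\ln\varepsilon|)$. ∎

*Proof of Theorem 2.* Expand

$$C_r=i^{r-1}\langle\gamma_0\gamma_1(t)\cdots\gamma_{2r-1}(t)\rangle$$

in cumulants. The partitions into pairs sum to $\mathrm{Pf}(v_t,\Gamma_t)$. For fixed $r$, Lemmas 1 and 4 show that this equals $A_rf(h_nt)+O(\varepsilon^{3/2})$.

The blocks in the other partitions obey three bounds.

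- A block containing $\gamma_0$ and $k$ other operators is $O(\varepsilon^k)$. This follows from (A1) and the first bound of Lemma 5.
- A block without $\gamma_0$ and of size at least four is $O(\varepsilon^{1/2})$. Use (A1) to sum over the relative positions. In the sum over the common position, bound two propagators in $\ell^2$ and the others by the second bound of Lemma 5.
- A pair is bounded by one.

Every partition has a block containing $\gamma_0$. A partition that is not a pairing therefore contributes $O(\varepsilon^3)$ or $O(\varepsilon\cdot\varepsilon^{1/2})$. This proves Eq. (8). ∎

Finally, we verify the examples of admissible states. Evolve $|{\uparrow\uparrow\cdots}\rangle$ for a finite time with a possibly time-dependent Hamiltonian that has rapidly decaying interactions and commutes with the spin flip. Assume that it is translation and reflection invariant, up to rapidly decaying edge terms.

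Such a Hamiltonian is an even fermionic interaction. By the Lieb–Robinson bound for these interactions [12], each evolved $\gamma_p$ is an odd operator localized near $p$, with rapidly decaying tails.

In $|{\uparrow\uparrow\cdots}\rangle$ we have $a_1=1$, so $a_1$ can represent $\gamma_0$. The even part of this state is a product over the dimers $(b_j,a_{j+1})$. A set of $k$ indices with diameter $d$ contains a gap of at least $d/k$. Truncating the tails at a third of this gap makes the two groups independent, and their mixed cumulant then vanishes. This proves (A1).

The same bound shows that $\Gamma$ approaches its bulk value rapidly. For $j<l$,

$$\Gamma(a_j,a_l)+\Gamma(b_j,b_l)=\Big\langle(\sigma^z_j\sigma^y_l-\sigma^y_j\sigma^z_l)\prod_{j<p<l}\sigma^x_p\Big\rangle.$$

This is odd under reflection, so (A2) holds.

The spectral-flow theorem [13] states that ground spaces along a smooth, uniformly gapped path of finite-range Hamiltonians are related by a finite-time evolution with rapidly decaying interactions. This evolution inherits the symmetries of the path. Hence every ordered ground state connected to the classical ferromagnet by such a path, with the symmetries above, is admissible.
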